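\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\nonubb}{\mbox{$0\nu\beta\beta$}}
\newcommand{\meff}{m_{\rm eff}}
\newcommand{\mmax}{m_{\rm max}}

\begin{document}

\title{A texture-independent sum rule for neutrinoless double-$\beta$ decay in Left-Right symmetric models with type-I seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study neutrinoless double beta decay in the minimal left-right symmetric model with type-I dominance. The Dirac mass matrix is symmetric or Hermitian, as the discrete symmetry requires, and no texture is assumed. At tree level we show that, when the light-heavy mixing of $\nu_e$ is large and the diagrams it induces are suppressed, the right-handed amplitude obeys $|(M_R^{-1})_{ee}|=(1/M_1-1/M_2+1/M_3)F_\pm$, up to an error that we bound explicitly. The $M_i$ are the ordered heavy masses, and the two numbers $F_\pm$ depend only on the light neutrino mass matrix. For normal hierarchy $F_\pm\ge 2|U_{e1}|^2-1\simeq0.36$ for every lightest mass and all phases, and this constant is optimal. The usual cancellation region therefore disappears. We obtain a lower bound on the total effective mass and construct models which attain its large-mixing limit. We also determine exactly when the light, right-handed and mixed amplitudes vanish together.
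\end{abstract}

\maketitle

\section{Introduction}

Oscillation data now fix the neutrino mass splittings and the electron row of the mixing matrix at the percent level, and they favour the normal hierarchy \cite{nufit}. They do not tell us whether lepton number is conserved. The most sensitive test is neutrinoless double beta decay (\nonubb). For $^{136}$Xe the half-life exceeds $3.8\times10^{26}$ years \cite{KLZ}, which corresponds to
\be
\meff<28-122~{\rm meV},
\ee
depending on the nuclear matrix element.

Left-right (LR) symmetric models \cite{LR} contain heavy neutrinos and right-handed currents, which can compete with light neutrino exchange if $W_R$ lies at the TeV scale. With type-II dominance the heavy and light mass matrices are proportional. The right-handed amplitude then follows from the light mass matrix and one heavy mass \cite{Tello}, and its range is well understood \cite{CDGP,DGMR,GLP}.

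Type-I dominance is harder, because the right-handed mixing matrix is free. Chakrabortty, Devi, Goswami and Patra \cite{CDGP} computed the effective mass for a special Dirac matrix with degenerate eigenvalues and negligible light-heavy mixing. They found that for normal hierarchy the left- and right-handed amplitudes can vanish in the same region. Later work included the mixed-helicity ($\lambda$ and $\eta$) diagrams, either barring cancellations in the light neutrino contribution \cite{HLP} or allowing large mixing \cite{BR,DGM}. In particular, Ref.~\cite{DGM} derived a strong limit on the mixing in a one-parameter scenario and studied a specific three-generation texture. Effective field theory has since improved the hadronic part of the calculation, with numerical results for chosen right-handed mixing matrices \cite{master,LRV,dV}.

The discrete LR symmetry generically determines the Dirac matrix from the two Majorana matrices \cite{NST}. Large mixing survives near singular points of this solution. Mikulenko \cite{Mik} showed this for a quasi-Dirac pair of heavy neutrinos, and related their right-handed couplings to the PMNS matrix. That work and Ref.~\cite{DGM} are the closest to ours.

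With three generations, each amplitude induced by the mixing is a sum of complex terms and can vanish. One may therefore ask whether a suitable texture hides a large mixing from \nonubb\ altogether. In this paper we show that for normal hierarchy it cannot, unless the doubly charged scalar is light. Suppressing the mixing-induced amplitudes fixes the right-handed one, up to a twofold choice, in terms of the light mass matrix and the three heavy masses. The result holds for every heavy spectrum above the nuclear scale and every right-handed mixing matrix. To our knowledge neither this sum rule nor the resulting bound on the rate has been given before.

Section II fixes the notation. In Section III we introduce and bound the light-sector quantities that enter. Section IV contains the results for the LR model, and Section V our conclusions. The longer derivations are given in the Appendix.

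\section{Neutrino mass and mixing in LR symmetric model}

The minimal model has gauge group $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$, one bidoublet and two triplets $\Delta_{L,R}$. Type-I dominance means $\langle\Delta_L\rangle=0$. In the charged lepton mass basis,
\be
M_\nu=-m_D\,B\,m_D^T,\qquad B\equiv M_R^{-1},\qquad R\equiv m_DB ,
\label{seesaw}
\ee
where $R$ is the light-heavy mixing matrix. We work at tree level and to leading order in $R$. We write
\be
M_\nu=U\,{\rm diag}(m_i)\,U^T,\qquad M_R=V\,{\rm diag}(M_i)\,V^T,\qquad M_1\le M_2\le M_3 ,
\ee
and take $M_1$ well above the nuclear momentum scale. The entries of $M_\nu$ are $m_{\alpha\beta}$, and the largest light mass is $\mmax$.

The discrete symmetry is either charge conjugation, or parity with real bidoublet vevs. It gives \cite{NST}
\be
\mathcal C:\ m_D=m_D^T,\qquad\qquad \mathcal P:\ m_D=m_D^\dagger .
\label{sym}
\ee
We assume one of these relations and nothing else about flavour.

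The total heavy admixture in $\nu_\alpha$ is
\be
\Theta_\alpha^2=\sum_i|(RV)_{\alpha i}|^2=(RR^\dagger)_{\alpha\alpha}.
\ee
For $\Theta_e\neq0$ we define
\be
\epsilon=\frac{\sqrt{\mmax M_3}}{M_1\Theta_e},\qquad\qquad r=\frac{|R_{ee}|}{\Theta_e}\le1 .
\label{epsr}
\ee
The parameter $\epsilon$ compares the canonical seesaw mixing with the actual one, and large mixing means $\epsilon\ll1$. For example, $M_i\sim100$ GeV, $\mmax=0.05$ eV and $\Theta_e^2=10^{-6}$ give $\epsilon\sim10^{-3}$. The parameter $r$ measures the mixed-helicity amplitude in units of its largest possible value.

\section{Light neutrino parameters in three generation picture}

Light neutrino exchange depends on $m_{ee}=\sum_iU_{ei}^2m_i$. The right-handed amplitude will turn out to depend on the complementary minor,
\be
K\equiv|m_{\mu\mu}m_{\tau\tau}-m_{\mu\tau}^2|
=\big|U_{e1}^2m_2m_3+U_{e2}^2m_1m_3+U_{e3}^2m_1m_2\big| .
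\label{K}
\ee
The second form follows by taking the $ee$ entry of the adjugate of $M_\nu$. If $K\neq0$, the equation
\be
m_{\mu\mu}g_\mu^2+2m_{\mu\tau}g_\mu g_\tau+m_{\tau\tau}g_\tau^2=0
\label{null}
\ee
has two distinct solutions up to scale. We denote the corresponding unit vectors $(0,g_\mu,g_\tau)^T$ by $g_\pm$ and set
\be
w_\pm=M_\nu\,g_\pm,\qquad\qquad
F_\pm=1-\frac{|(w_\pm)_e|^2}{\|w_\pm\|^2}.
\label{F}
\ee

In an orthonormal basis of the $\mu\tau$ plane that starts with $g_\pm$, the $\mu\tau$ block of $M_\nu$ has a vanishing first diagonal entry. Its off-diagonal entry therefore has modulus $\sqrt K$, so that
\be
\|w_\pm\|^2=K+|(w_\pm)_e|^2,\qquad\qquad F_\pm=K/\|w_\pm\|^2 .
\label{wnorm}
\ee
We can bound $\|w_\pm\|$ in two ways. First, the Cauchy--Schwarz inequality gives $|(w_\pm)_e|\le m_\beta$, where $m_\beta^2=\sum_\alpha|m_{e\alpha}|^2=\sum_i|U_{ei}|^2m_i^2$. Second, $g_\pm$ and $w_\pm^*/\|w_\pm\|$ are orthonormal by Eq.~(\ref{null}). The restriction of the bilinear form $M_\nu$ to their span has a determinant of modulus $\|w_\pm\|^2$, which cannot exceed the product $m_{\rm mid}\mmax$ of the two largest masses. Hence
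\be
F_\pm\ \ge\ \max\left\{\frac{K}{K+m_\beta^2},\ \frac{K}{m_{\rm mid}\,\mmax}\right\}.
\label{Fbound}
\ee

For numerical values we use the best fit of Ref.~\cite{nufit}: $\sin^2\theta_{12}=0.3039$, $\sin^2\theta_{13}=0.0224$, $\Delta m^2_{21}=7.451\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=2.514\times10^{-3}$ eV$^2$.

\subsection{Normal Hierarchy}

For normal hierarchy (NH), by which we mean $m_1<m_2<m_3$ with any $m_1\ge0$, the first term in Eq.~(\ref{K}) always dominates:
\be
K\ge K_0\equiv|U_{e1}|^2m_2m_3-|U_{e2}|^2m_1m_3-|U_{e3}|^2m_1m_2\ \ge\ h\,m_2m_3,
\label{K0}
\ee
where $h\equiv2|U_{e1}|^2-1$. Equation (\ref{Fbound}) then gives, for all phases,
\be
F_\pm\ge h\simeq0.36 .
\label{Fh}
\ee
Over the $3\sigma$ ranges, $h\ge0.325$. For small $m_1$ the bound is stronger, as Table~\ref{tab} shows. This includes the region $m_1\simeq2-6$ meV in which $m_{ee}$ can vanish.

\begin{table}[htb]
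\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m_1$ [meV] & 0 & 5 & 10 & 20 & 50\\
\hline
$K_0$ [meV$^2$] & 295 & 266 & 305 & 470 & 1336\\
\hline
lower bound on $F_\pm$ & 0.78 & 0.72 & 0.63 & 0.49 & 0.37\\
\hline
\end{tabular}
\caption{The phase-independent bound from Eqs.~(\ref{Fbound}) and (\ref{K0}) for NH, rounded down.}
\label{tab}
\end{table}

At $m_1=0$ the exact values are simple. Here $g_\pm^TM_\nu g_\pm=0$ forces $w_\pm\propto U(0,\sqrt{m_2},\pm i\sqrt{m_3})^T$, a direction familiar from the seesaw with two heavy neutrinos \cite{Gavela}. Thus
\be
F_\pm=1-\frac{|U_{e2}\sqrt{m_2}\pm iU_{e3}\sqrt{m_3}|^2}{m_2+m_3},
\ee
which lies between about $0.88$ and $0.995$.

\subsection{Inverted Hierarchy}

For inverted hierarchy (IH), $m_1\simeq m_2$. The three terms in Eq.~(\ref{K}) can close a triangle when
\be
\tan^2\theta_{13}\ \lesssim\ m_3/m_1\ \lesssim\ \tan^2\theta_{13}/\cos2\theta_{12},
\label{window}
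\ee
that is, for $m_3\simeq1-3$ meV. Outside this window $K$ and $F_\pm$ are positive for all phases.

\subsection{Quasi Degenerate}

With normal ordering $\|w_\pm\|\ge m_1$, so $F_\pm\le K/m_1^2$. For the phases that give $K=K_0$, this upper bound tends to $h$ as the masses become degenerate. The constant in Eq.~(\ref{Fh}) therefore cannot be increased.

\section{Neutrinoless double-$\beta$ decay with type-I dominance}

Five combinations of neutrino parameters enter the decay \cite{CDGP,BR,DGM}:\\
(a) $m_{ee}$, from light neutrinos and two $W_L$;\\
(b) $L_{ee}=\sum_i(RV)_{ei}^2/M_i=(RB^*R^T)_{ee}$, from heavy neutrinos and two $W_L$;\\
(c) $B_{ee}=\sum_iV_{ei}^{*2}/M_i$, from heavy neutrinos and two $W_R$;\\
(d) $R_{ee}$, from the $\lambda$ and $\eta$ diagrams;\\
(e) $(M_R)_{ee}$, from the doubly charged member of $\Delta_R$, of mass $M_\Delta$.

We write $T_{1/2}^{-1}=G\,|\mathcal M_\nu|^2\meff^2/m_e^2$. The rate formula of Ref.~\cite{DGM}, with the triplet term added, reads
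\be
\meff^2=\big|m_{ee}+p^2L_{ee}\big|^2+C_N^2\,\Big|B_{ee}+\frac{2(M_R)^*_{ee}}{M_\Delta^2}\Big|^2+C_X^2\,|R_{ee}|^2 ,
\label{rate}
\ee
where
\be
p^2=m_em_p\frac{\mathcal M_N}{\mathcal M_\nu},\qquad
C_N=p^2\frac{M_{W_L}^4}{M_{W_R}^4},\qquad
C_X=\frac{m_e}{\mathcal M_\nu}\Big|\mathcal M_\lambda\frac{M_{W_L}^2}{M_{W_R}^2}+\mathcal M_\eta\tan\xi\Big| .
\ee
The $\mathcal M$'s are nuclear matrix elements and $\xi$ is the $W_L$--$W_R$ mixing angle. We assume $C_X\ne0$. Interference among the three terms is discussed in Section~\ref{sec:corr}.

\subsection{Simultaneous cancellation}

Let $e=(1,0,0)^T$, and let $v=m_D^Te$ be the vector of Dirac masses of $\nu_e$. By Eq.~(\ref{seesaw}),
\be
\begin{pmatrix}-m_{ee}&R_{ee}\\R_{ee}&B_{ee}\end{pmatrix}
=\begin{pmatrix}v^TBv&v^TBe\\e^TBv&e^TBe\end{pmatrix}.
\label{gram}
\ee
A nonsingular symmetric form in three dimensions cannot vanish on a plane (Appendix, part 1). So the matrix (\ref{gram}) can be zero only if $v$ is a multiple of $e$. Conversely, $v=v_ee$ gives $m_{ee}=-v_e^2B_{ee}$ and $R_{ee}=v_eB_{ee}$. Therefore
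\be
m_{ee}=R_{ee}=B_{ee}=0\quad\Longleftrightarrow\quad
(m_D)_{e\mu}=(m_D)_{e\tau}=0\ \ {\rm and}\ \ B_{ee}=0 .
\label{cancel}
\ee
The aligned spectrum $M_i\propto1/m_i$ of Ref.~\cite{CDGP} is realised by $m_D\propto{\bf 1}$. The common cancellation region found there is thus an instance of Eq.~(\ref{cancel}), and it requires the Dirac term to conserve electron flavour.

For NH these solutions have mixing of the canonical size. Indeed, $m_{ee}=0$ requires $m_1>0$, so $M_R=-m_D^TM_\nu^{-1}m_D$. Equations (\ref{sym}) and (\ref{K0}) then give $M_3\ge|(M_R)_{ee}|=|v_e|^2K/(m_1m_2m_3)\ge h|v_e|^2/m_1$. Hence $\Theta_e^2\le m_1M_3/(hM_1^2)$.

\subsection{The sum rule at large mixing}

For large mixing, the natural sizes of $R_{ee}$ and $L_{ee}$ are $\Theta_e$ and $\Theta_e^2/M_1$. But Eq.~(\ref{rate}) implies
\be
r\le\frac{\meff}{C_X\Theta_e},\qquad\qquad
\frac{|L_{ee}|}{\Theta_e^2}\le\frac{\meff+|m_{ee}|}{p^2\,\Theta_e^2}.
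\label{supp}
\ee
As $\Theta_e$ grows, the experimental limit itself forces both ratios to be small. This determines $B_{ee}$.

Define the heavy scale
\be
\frac1{M_*}=\frac1{M_1}-\frac1{M_2}+\frac1{M_3},\qquad\qquad M_1\le M_*\le M_3 .
\ee
With $\kappa=\mmax/\sqrt K$ and $\kappa_\beta=m_\beta/\sqrt K$, define also
\be
\delta=\kappa(1+2.03\,\kappa_\beta)\,r+(1+\kappa_\beta)\,\epsilon+1.02\,\kappa_\beta^2\epsilon^2 .
\label{delta}
\ee
Our main result, proved in parts 2 and 3 of the Appendix, is the following.

\emph{Assume Eqs.~(\ref{seesaw}) and (\ref{sym}), and let $K\neq0$, $r\le0.1$ and $\epsilon\le0.2$. Then for at least one choice of sign the following three inequalities hold together:}
\begin{align}
\left|\,|B_{ee}|-\frac{F_\pm}{M_*}\right|&\le\frac{\delta}{M_*}+\frac{2.2\,r+6.3\,\epsilon^2}{M_1}+1.01\,\frac{|L_{ee}|}{\Theta_e^2},
\label{main}\\
|B_{ee}|&\ge\frac{F_\pm-\delta}{M_3}-\frac{2.2\,r+3.2\,\epsilon^2}{M_1},
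\label{lower}\\
\left|\frac{\Theta_\alpha^2}{\sum_\beta\Theta_\beta^2}-\frac{|(w_\pm)_\alpha|^2}{\|w_\pm\|^2}\right|&\le\delta+\epsilon\qquad(\alpha=e,\mu,\tau).
\label{flav}
\end{align}

When the error terms are negligible, these reduce to
\be
\big|(M_R^{-1})_{ee}\big|=\left(\frac1{M_1}-\frac1{M_2}+\frac1{M_3}\right)F_\pm,
\qquad
F_\pm=\frac{\Theta_\mu^2+\Theta_\tau^2}{\Theta_e^2+\Theta_\mu^2+\Theta_\tau^2}.
\label{sumrule}
\ee
Neither $V$ nor $m_D$ appears in the first relation. The second makes $F_\pm$ measurable through the flavour composition of the light-heavy mixing. In the seesaw with three singlets and no LR symmetry, this composition can vary over a wide region \cite{flavour}. Here it is reduced to two points for each $M_\nu$.

If two heavy neutrinos form a quasi-Dirac pair, $M_*$ is the mass of the third. Making the pair nearly Dirac therefore does not remove the right-handed amplitude.

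\subsubsection{Normal Hierarchy and Quasi Degenerate}

For normal ordering the constants can be made uniform (Appendix, part 4). For any $m_1$, all phases and oscillation parameters in their $3\sigma$ ranges, one sign satisfies
\be
\left|\,|B_{ee}|-\frac{F_\pm}{M_*}\right|\le\frac{14\,r+5\,\epsilon}{M_1}+1.01\,\frac{|L_{ee}|}{\Theta_e^2},
\qquad
|B_{ee}|\ge\frac{F_\pm}{M_3}-\frac{14\,r+5\,\epsilon}{M_1}.
\label{NH}
\ee
These hold at every point with $\Theta_e\ne0$, with no restriction on $r$ or $\epsilon$. Since $F_\pm\ge h$, the right-handed and mixed amplitudes cannot both be suppressed when $\epsilon\ll M_1/M_3$.

\subsubsection{Inverted Hierarchy}

Equations (\ref{main})--(\ref{flav}) apply whenever $K\ne0$. Inside the window (\ref{window}), $K$ can vanish, and there we obtain no phase-independent bound.

\subsection{The total effective mass}

Let $F=\min(F_+,F_-)$. Since $|(M_R)_{ee}|\le M_3$, Eq.~(\ref{rate}) gives $\meff\ge C_N(|B_{ee}|-2M_3/M_\Delta^2)$. We insert the second inequality of Eq.~(\ref{NH}) and eliminate $r$ with Eq.~(\ref{supp}). For NH and any texture, this yields
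\be
\meff\ \ge\ \frac{F-5\rho\,\epsilon-2M_3^2/M_\Delta^2}{M_3/C_N+14\rho/(C_X\Theta_e)},
\qquad\qquad\rho=\frac{M_3}{M_1}.
\label{floor}
\ee

As an illustration we take $m_1=5$ meV, where $m_{ee}$ can vanish and $F\ge0.72$. We also set $p=180$ MeV, $\xi=0$, $\mathcal M_\lambda=\mathcal M_\nu$, $\rho=2$, $M_\Delta\ge10M_3$ and $\Theta_e^2=10^{-5}$. The masses used in Ref.~\cite{CDGP}, $M_{W_R}=3.5$ TeV and $M_3=500$ GeV, give $C_N\simeq9.0\times10^9$ eV$^2$ and $C_X\simeq270$ eV, so that $\meff\gtrsim7.9$ meV. That point is now excluded by the LHC and serves only for comparison. For $M_{W_R}=7$ TeV and $M_3=40$ GeV one has $C_N\simeq5.6\times10^8$ eV$^2$ and $C_X\simeq67$ eV, so that $\meff\gtrsim3.4$ meV. No other constraints have been imposed in these examples, and the coefficients $14$ and $5$ are not optimised.

The limit of large mixing can be found exactly. We mean the formal limit $\epsilon\to0$ of Eqs.~(\ref{seesaw}) and (\ref{rate}), with $M_\nu$ fixed and the heavy masses tending to given values. It describes mixings which are large enough for the ratios in Eq.~(\ref{supp}) to be negligible, but still small compared with one. Let $K\ne0$ and let the triplet decouple. Along any sequence on which $\meff$ stays bounded, Eq.~(\ref{supp}) sends all the error terms of Eq.~(\ref{main}) to zero. Hence, for either hierarchy,
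\be
\liminf_{\epsilon\to0}\ \meff\ \ge\ C_N\left(\frac1{M_1}-\frac1{M_2}+\frac1{M_3}\right)F .
\label{limit}
\ee

This bound is attained. In part 5 of the Appendix we prove the following.

\emph{Let $M_\nu$ be invertible with $K\ne0$, and choose a sign for which $F_\pm<1$. Choose any heavy masses, any complex numbers $R_0$ and $L_0$, and either $\mathcal C$ or $\mathcal P$. Then there is a family of models with exactly this $M_\nu$, with $R_{ee}=R_0$ and $L_{ee}=L_0$, along which $\epsilon\to0$, the heavy masses tend to the chosen ones, and $|B_{ee}|\to F_\pm/M_*$.}

The choice $R_0=0$, $L_0=-m_{ee}/p^2$ gives equality in Eq.~(\ref{limit}). For such $M_\nu$ this settles when \nonubb\ limits the mixing. If $C_NF/M_*$ exceeds the experimental bound on $\meff$, all sufficiently large $\Theta_e$ are excluded, whatever the texture. If it lies below that bound, there are textures which evade the one-parameter limit of Ref.~\cite{DGM}.

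\subsection{The contribution from the triplet and other corrections}
\label{sec:corr}

At large mixing the triplet can cancel $B_{ee}$ only if $2M_3/M_\Delta^2\ge F/M_*$. For NH this needs $M_\Delta\le\sqrt{2/h}\,M_3<2.5\,M_3$. Lepton flavour violation typically requires $M_\Delta\gtrsim10M_3$ \cite{Tello}, and the triplet then changes the right-handed amplitude by less than $7\%$.

In the effective field theory treatment \cite{master,dV}, the three amplitudes of Eq.~(\ref{rate}) interfere, and $W_L$--$W_R$ mixing can enhance $C_N$ \cite{LRV}. Our argument covers any positive definite Hermitian form in these amplitudes. One defines $C_N^2$ as the minimum of $\meff^2$ when the second amplitude has unit modulus, and $C_X^2$ likewise for the third. Equations (\ref{floor}) and (\ref{limit}) are then unchanged. Equality in Eq.~(\ref{limit}) is reached by choosing $R_0$ and $L_0$ at that minimum.

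Some radiative effects multiply the contribution of each heavy neutrino by a factor $1+\chi_i$. The $Z$ and Higgs loop corrections to $M_\nu$ in the ordinary seesaw have this form \cite{GL}, as does the dependence of QCD running on $M_i$. One can then apply our inequalities with $B$ replaced by the corrected matrix that appears in $M_\nu$. The physical $B_{ee}$, $L_{ee}/\Theta_e^2$ and $r/M_1$ differ from those built from this matrix by $O(\max|\chi_i|)/M_1$, which adds to the error.

A tree-level or loop-induced type-II term $M_L$ is different. Equations (\ref{main})--(\ref{flav}) then hold with $M_\nu-M_L$ in place of $M_\nu$, but the bound $F_\pm\ge h$ need not.

\section{Conclusions}

We have analysed \nonubb\ in the type-I dominated LR model without choosing a Dirac texture or a right-handed mixing matrix. The light, right-handed and mixed amplitudes can vanish together only if the Dirac term conserves electron flavour. For normal hierarchy this confines the mixing of $\nu_e$ to its canonical seesaw size.

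At large mixing the model becomes predictive again. The limit on the half-life suppresses the mixing-induced amplitudes, and this fixes the right-handed amplitude to be $(1/M_1-1/M_2+1/M_3)F_\pm$. For normal hierarchy $F_\pm$ is at least $2|U_{e1}|^2-1$, so the decay cannot be switched off by phases or by flavour structure unless the triplet is light. A discovery of $W_R$ and of heavy neutrinos with sufficiently large electron mixing would thus imply an upper limit on the half-life, and would allow a direct test of type-I dominance through Eq.~(\ref{sumrule}).

\section{Appendix}

\subsection*{1. Two elementary facts}

For nonzero vectors $x$ and $y$, let $s(x,y)$ be the distance of $x/\|x\|$ from the complex line through $y$. It equals the operator norm of $P_x-P_y$, where $P_x$ is the orthogonal projector on $x$. So $s$ is symmetric, obeys the triangle inequality, and bounds the difference between $|x_\alpha|^2/\|x\|^2$ and $|y_\alpha|^2/\|y\|^2$. For unit vectors in two dimensions, $s(x,y)=|\det(x,y)|$.

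The second fact is a case of singular value interlacing \cite{HJ}. \emph{Every complex plane $\Pi\subset\mathbb C^3$ contains a unit vector $y$ with}
\be
|y^TBy|\ge1/M_3 .
\label{plane}
\ee
Indeed, the planes $\Pi$ and $B^{-1}\Pi^*$ share a unit vector $x$. Then $x'=(Bx)^*/\|Bx\|$ lies in $\Pi$, and $x'^TBx=\|Bx\|\ge1/M_3$. So the restriction of $B$ to $\Pi$ has a singular value of at least $1/M_3$. Its Takagi factorisation supplies $y$.

\subsection*{2. The light sector}

Let $J$ be the identity for $\mathcal C$ and complex conjugation for $\mathcal P$. Then Eq.~(\ref{sym}) reads $m_D^TJ=Jm_D$. Define
\be
u=m_De=Jv,\qquad d=\|u\|=\|v\|,\qquad\cos\vartheta=|v_e|/d,\qquad z=Bv=R^Te .
\ee
From Eq.~(\ref{seesaw}),
\be
\|z\|=\Theta_e,\quad z_e=R_{ee},\quad d\ge M_1\Theta_e,\quad m_Dz=-M_\nu e,\quad L_{ee}=z^TB^*z .
\ee

We first need a quantitative form of the known fact that $m_D$ is nearly of rank one at large mixing \cite{KS}. Let $d_2$ be its second singular value and $\ell$ its leading left singular vector. There is a plane on which $\|m_D^Tx\|\ge d_2\|x\|$. If $d_2>0$, we apply Eq.~(\ref{plane}) to the image of this plane and obtain a unit $x$ with $\mmax\ge|x^TM_\nu x|\ge d_2^2/M_3$. Hence
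\be
d_2\le\sqrt{\mmax M_3}=\epsilon M_1\Theta_e,\qquad\quad
\|(1-P_\ell)\,m_Dx\|\le d_2\|x\|\ \ \text{for all }x .
\label{d2}
\ee
Taking $x=e$ gives $s(u,\ell)\le\epsilon$.

Next consider the unit vector $g=Jz/\Theta_e$. It has $|g_e|=r$ and, by the LR symmetry, $\|m_D^Tg\|=m_\beta/\Theta_e$. Therefore, with $x=Bm_D^Tg$,
\be
M_\nu g=-m_Dx,\qquad\|x\|\le\frac{m_\beta}{M_1\Theta_e},\qquad
|g^TM_\nu g|\le\frac{m_\beta^2}{M_1\Theta_e^2}\le\frac{\epsilon^2m_\beta^2}{\mmax}.
\label{gprop}
\ee
We show that $g$ is close to $g_+$ or $g_-$. Put $q=g-g_ee$, so that $s(g,q)=r$ and $\|q\|^2=1-r^2\ge0.99$. Since $q^TM_\nu q=g^TM_\nu g-g_e\,e^TM_\nu(g+q)$,
\be
|q^TM_\nu q|\le\epsilon^2m_\beta^2/\mmax+2r\,m_\beta .
\ee
On the $\mu\tau$ plane the quadratic form factorises as $q^TM_\nu q=c\,\det(q,g_+)\det(q,g_-)$. Comparing discriminants gives $|c|\,s(g_+,g_-)=2\sqrt K$. The larger of the two numbers $s(q,g_\pm)$ is at least $s(g_+,g_-)/2$. The smaller is therefore at most $|q^TM_\nu q|/(\|q\|^2\sqrt K)$. For that sign,
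\be
s(g,g_\pm)\le r+\frac{2\kappa_\beta r+\kappa_\beta^2\epsilon^2/\kappa}{0.99}.
\ee

Now write $g_\pm=c'g+y$, with $|c'|\le1$ and $\|y\|=s(g,g_\pm)$. Then $w_\pm=-c'm_Dx+M_\nu y$. Equations (\ref{d2}) and (\ref{gprop}), with $\|w_\pm\|\ge\sqrt K$, give
\be
s(w_\pm,\ell)\le\kappa_\beta\,\epsilon+\kappa\,s(g,g_\pm)\le\delta-\epsilon .
\label{wl}
\ee
So $s(u,w_\pm)\le\delta$, and
\be
|\sin^2\vartheta-F_\pm|\le\delta .
\label{angle}
\ee

Finally, $RR^\dagger/{\rm Tr}\,RR^\dagger$ is a weighted average of the projectors on the columns of $R$. By the Cauchy--Schwarz inequality its distance from $P_\ell$ is at most $\|(1-P_\ell)R\|_F/\|R\|_F$, where $\|\cdot\|_F$ is the Frobenius norm. This is at most $\sqrt2\,d_2/(M_1\Theta_e)\le\sqrt2\,\epsilon$. Together with Eq.~(\ref{wl}), this proves Eq.~(\ref{flav}).

\subsection*{3. The heavy sector}

Choose an orthonormal basis with $f_1=v/d$ and with $z^*$ in the span of $f_1$ and $f_3$. Let $B_{ij}=f_i^TBf_j$. Since $Bf_1=z/d$,
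\be
B_{12}=0,\qquad z^*=d\,(B_{11}^*f_1+B_{13}^*f_3),\qquad|B_{11}|=\frac{|m_{ee}|}{d^2}\le\frac{\epsilon^2}{M_3}.
\ee
Also $\tau\equiv s(f_3,z^*)=|m_{ee}|/(d\,\Theta_e)\le\epsilon^2$. Put $\gamma=|B_{22}|$. The form $B$ is diagonal on the span of $f_1$ and $f_2$, and $|B_{11}|<1/M_3$. Equation (\ref{plane}) and $\|B\|=1/M_1$ thus give
\be
1/M_3\le\gamma\le1/M_1 .
\label{gam}
\ee

Expand $e=\sum_jc_jf_j$. Then $|c_1|=\cos\vartheta$ and $|c_3|\le r+\tau\le0.14$. With $e'=e-c_3f_3$,
\be
B_{ee}=c_1^2B_{11}+c_2^2B_{22}+c_3\,f_3^TB(e+e').
\ee
Using $|c_2|^2=\sin^2\vartheta-|c_3|^2$, we find
\be
\big||B_{ee}|-\gamma\sin^2\vartheta\big|\le|B_{11}|+\frac{2|c_3|+|c_3|^2}{M_1}\le\frac{2.2\,r+3.2\,\epsilon^2}{M_1}.
\label{Bee}
\ee
Equations (\ref{angle}), (\ref{gam}) and (\ref{Bee}) prove Eq.~(\ref{lower}).

It remains to determine $\gamma$. We have
\be
L_{ee}^*=d^2\big(B_{11}^*|B_{11}|^2+2B_{11}^*|B_{13}|^2+B_{13}^{*2}B_{33}\big),
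\qquad d^2|B_{13}|^2=(1-\tau^2)\,\Theta_e^2 ,
\ee
and so
\be
(1-\tau^2)\,|B_{33}|\le|L_{ee}|/\Theta_e^2+2|B_{11}| .
\ee
Delete the entries $B_{11}$ and $B_{33}$, and rephase $f_2$, $f_3$ and $f_1$ in turn. What remains is the real matrix
\be
B_0=\begin{pmatrix}0&0&\beta\\0&\gamma&\sigma\\\beta&\sigma&0\end{pmatrix},
\qquad\beta,\sigma\ge0,
\label{B0}
\ee
with characteristic polynomial $Q(x)=(x-\gamma)(x^2-\beta^2)-\sigma^2x$. For $\beta,\sigma>0$ we have $Q(0)>0>Q(\gamma)$. So there are two positive roots $b_3<\gamma<b_1$ and one negative root $-b_2$. The trace gives $b_2=b_1+b_3-\gamma$, which lies between $b_3$ and $b_1$. The ordered singular values of $B_0$ therefore satisfy
\be
\gamma=b_1-b_2+b_3 .
\ee
By continuity this also holds if $\beta\sigma=0$. (Alternating sums of this kind are known from Thompson's work on complex symmetric matrices \cite{Thompson}.)

Mirsky's theorem \cite{Mirsky} states that the absolute differences between the ordered singular values of two matrices sum to at most the trace norm of their difference. The singular values of $B$ are $1/M_i$, so
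\be
\Big|\gamma-\frac1{M_*}\Big|\le|B_{11}|+|B_{33}|\le1.01\left(\frac{|L_{ee}|}{\Theta_e^2}+\frac{3\epsilon^2}{M_3}\right).
\ee
Combining this with Eqs.~(\ref{angle}) and (\ref{Bee}) proves Eq.~(\ref{main}).

\subsection*{4. The constants for normal hierarchy}

The $3\sigma$ ranges of Ref.~\cite{nufit} (variant ``ATM-IC23'') give $\sin^2\theta_{12}\le0.3212$, $\sin^2\theta_{13}\le0.0240$ and $\Delta m^2_{31}/\Delta m^2_{21}\le35.4$. For every $m_1$ it follows that $h\ge0.325$, $m_3\le6\,m_2$ and $m_\beta\le1.1\,m_2$. By Eq.~(\ref{K0}),
\be
\kappa\le\sqrt{6/h}\le4.3,\qquad\qquad\kappa_\beta^2\le\kappa\kappa_\beta\le1.1/h\le3.39 .
\ee
For $r\le0.1$ and $\epsilon\le0.2$ this gives $\delta\le11.2\,r+3.6\,\epsilon$, and Eqs.~(\ref{main}) and (\ref{lower}) imply Eq.~(\ref{NH}). If $r>0.1$ or $\epsilon>0.2$, then $14r+5\epsilon>1$. In that case Eq.~(\ref{NH}) holds because $|B_{ee}|$, $F_\pm/M_*$ and $F_\pm/M_3$ all lie in $[0,1/M_1]$.

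\subsection*{5. Models that attain the bound}

Any spectrum $b_i=1/M_i$ is realised by the matrix (\ref{B0}), with
\be
\gamma=\frac1{M_*},\qquad\beta^2=\frac{b_1b_2b_3}{\gamma},\qquad
\sigma^2=\frac{(b_1-b_2)(b_2-b_3)(b_1+b_3)}{\gamma}.
\label{inv}
\ee
Indeed, $Q(x)$ and $(x-b_1)(x+b_2)(x-b_3)$ then have the same two leading coefficients and agree at $x=0$ and $x=\gamma$.

Since $g_\pm$ is a simple root of Eq.~(\ref{null}), it belongs to a smooth family of unit vectors $g(\zeta)$ with $g^TM_\nu g=0$, $g(0)=g_\pm$ and $g_e=\zeta$, for small complex $\zeta$. Let $\omega=\|M_\nu g\|$. The vectors $M_\nu g/\omega$ and $g^*$ are orthonormal. We take them as the first and third columns of a unitary matrix $W(\zeta)$, smooth in $\zeta$. The matrix $A=W^TM_\nu^{-1}W$ then has
\be
A_{11}=A_{12}=0,\qquad A_{13}=1/\omega,
\ee
and $A_{22}\ne0$ because $A$ is invertible.

For real $t$, positive $x_2,x_3$ and complex $y_1,y_2$, set $W'=JW$ and
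\be
m_D=WXW'^T,\qquad
X=\begin{pmatrix}1/t&0&t\,Jy_1\\0&x_2&t\,Jy_2\\t\,y_1&t\,y_2&t\,x_3\end{pmatrix},
\qquad M_R=-m_D^TM_\nu^{-1}m_D .
\ee
This satisfies Eq.~(\ref{sym}), and also Eq.~(\ref{seesaw}) whenever $X$ is invertible. We have $M_R=W'YW'^T$, where $Y=-X^TAX$ is polynomial in $t$ and
\be
Y\big|_{t=0}=-\frac1\omega\begin{pmatrix}2y_1&y_2&x_3\\y_2&\omega A_{22}x_2^2&0\\x_3&0&0\end{pmatrix}.
\ee
This matrix is invertible, so $Z=Y^{-1}$ is smooth near $t=0$. At $t=0$,
\be
Z_{11}=Z_{12}=0,\quad Z_{13}=\frac1{Y_{13}},\quad Z_{22}=\frac1{Y_{22}},\quad
Z_{23}=\frac{-Y_{12}}{Y_{13}Y_{22}},\quad Z_{33}=\frac{Y_{12}^2-Y_{11}Y_{22}}{Y_{13}^2Y_{22}}.
\ee
At $t=\zeta=0$ we fix $x_3$, $x_2$ and $y_2$ so that $|Z_{13}|$, $|Z_{22}|$ and $|Z_{23}|$ equal the numbers $\beta$, $\gamma$ and $\sigma$ of Eq.~(\ref{inv}). The entry $Z_{33}$ is affine in $y_1$ with nonzero slope, and we let $y_1^0$ be its zero. At this point the heavy masses are the chosen ones.

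With $a=W^Te$ and $a'=W'^\dagger e$, the amplitudes are
\be
B_{ee}=a'^TZa',\qquad R_{ee}=a'^TZX^Ta,\qquad L_{ee}=a^TXZZ^*ZX^Ta ,
\ee
and $\Theta_e=\|ZX^Ta\|$. Note that $a_3'=J\zeta$, and that $|a_1|^2=1-F_\pm\neq0$ at $\zeta=0$. The functions $tR_{ee}$ and $t^2L_{ee}$ are smooth at $t=0$, where
\be
tR_{ee}=a_1Z_{13}\,J\zeta,\qquad\qquad t^2L_{ee}=a_1^2Z_{13}^2Z_{33}^* .
\ee
Both vanish at $(\zeta,y_1)=(0,y_1^0)$. Their real Jacobian with respect to $(\zeta,y_1)$ is block triangular there, with invertible diagonal blocks. By the implicit function theorem, the equations
\be
tR_{ee}=tR_0,\qquad\qquad t^2L_{ee}=t^2L_0
\ee
have a solution $\zeta(t)\to0$, $y_1(t)\to y_1^0$ for small $t$.

Along this solution the heavy masses tend to the chosen values. Also $|t|\,\Theta_e\to|a_1|\beta>0$, so $\epsilon\to0$. Finally $B_{ee}\to a_2'^2Z_{22}$, which does not depend on $R_0$ or $L_0$ and has modulus $F_\pm/M_*$. This completes the construction.

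\end{document}
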